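\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\def\bN{\mathbb N}
\def\bZ{\mathbb Z}
\def\cE{\mathcal E}

\begin{document}
\title{The exact range of residue class biases in partitions into distinct parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all triples $1\le a<b\le m$ such that, for every $n$, the partitions of $n$ into distinct parts favour the residue class $a$ over the residue class $b$ modulo $m$. Only five pairs $(a,b)$ must be excluded, and for large $m$ each of them fails at exactly one $n$. The classification also holds with weights, where it replaces an arithmetic hypothesis of Schlosser and Zhou by a necessary and sufficient one. We also complete the proof of their conjecture on distinct partitions by establishing its exact thresholds for symmetric residue classes.
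\end{abstract}
\maketitle

\section{Introduction}
All series in this paper are formal power series in $q$. We write $G[n]$ for the coefficient of $q^n$ in $G$, and $G\succeq H$ if $G[n]\ge H[n]$ for all $n$. As in \cite{GR}, we put $(z;q)_k=\prod_{0\le j<k}(1-zq^j)$ and $(z,w;q)_k=(z;q)_k(w;q)_k$. For $B\subseteq\bN$ let $R_B=\prod_{i\in B}(1+q^i)$.

Let $1\le a<b\le m$ and $x,y\ge0$. Consider pairs $(\lambda,\mu)$ of total size $n$, where $\lambda$ is a partition and $\mu$ is a partition into distinct parts, and give such a pair the weight $x^{\ell(\lambda)}y^{\ell(\mu)}$, where $\ell$ counts parts. Following \cite{SZ}, let $p_n(a,b,m;x,y)$ be the total weight of the pairs having more parts congruent to $a$ than to $b$ modulo $m$, and put $d_n(a,b;m)=p_n(a,b,m;0,1)$. We study the inequality
\begin{equation}\label{bias}
p_n(a,b,m;x,y)\ge p_n(b,a,m;x,y).
\end{equation}

For unrestricted partitions, $(x,y)=(1,0)$, it was proved by Kim--Kim--Lovejoy \cite{KKL} for $m=2$, by Kim--Kim \cite{KK} in further cases, and by Chern \cite{Chern} in general. The limiting size of this bias was recently found by Li--Zhao \cite{LZ}. Schlosser--Zhou \cite[Theorem 1.1]{SZ} extended \eqref{bias} to all $x\ge1$ and $y\ge0$.

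Less is known for distinct partitions. For $m=2$ the inequality holds when $n\ge20$, by Banerjee et al.\ \cite{BBDMS}. For each fixed triple $(a,b,m)$, large $n$ is covered by the asymptotic formulas of Bringmann--Man--Rolen--Storzer \cite{BMRS} and Man \cite{Man}. The closest result valid for all $n$ is \cite[Theorem 1.2]{SZ}. It gives \eqref{bias} for $x\ge0$ and $y=1$ if $b-a$ has a divisor $k$ such that $k,2k,4k,\dots$ avoid both classes. This covers no pair at all when $m$ is a prime with primitive root $2$.

Our main results are Theorems \ref{main}--\ref{sym}. Put
$$\cE=\{(1,2),\,(2,3),\,(2,4),\,(3,4),\,(4,5)\}.$$

\begin{theorem}\label{main}
For $1\le a<b\le m$ the following are equivalent.
\begin{enumerate}
\item $p_n(a,b,m;x,1)\ge p_n(b,a,m;x,1)$ for all $n\ge0$ and all $x\ge0$.
\item $d_n(a,b;m)\ge d_n(b,a;m)$ for all $n\ge0$.
\item $(a,b)\notin\cE$, or $(a,b,m)=(3,4,4)$.
\end{enumerate}
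\end{theorem}

\begin{theorem}\label{large}
There is an $m_0$ such that, for $m\ge m_0$ and $1\le a<b\le m$, we have $d_n(a,b;m)<d_n(b,a;m)$ if and only if
\begin{equation}\label{five}
(a,b,n)\in\{(1,2,2),\,(2,3,4),\,(2,4,4),\,(3,4,7),\,(4,5,8)\}.
\end{equation}
\end{theorem}

\begin{theorem}\label{sym}
Let $1\le a<m/2$ and $(a,m)\ne(1,3)$. Then $d_n(a,m-a;m)<d_n(m-a,a;m)$ if and only if $(a,m,n)$ is one of
$$(2,6,4),\quad(3,7,7),\quad(4,9,8),\quad(2,5,5k+4)\ \text{ with }0\le k\le8.$$
\end{theorem}

Together with the known asymptotics, these give a threshold that does not depend on the triple.

\begin{corollary}\label{cor}
There is an absolute constant $N$ such that $d_n(a,b;m)\ge d_n(b,a;m)$ whenever $n\ge N$, $1\le a<b\le m$ and $(a,b,m)\ne(1,2,3)$.
\end{corollary}

\begin{remark}
Conjecture 4.1 of \cite{SZ} has two parts. The first asserts the existence of a threshold for each triple; it already follows from \cite{BMRS,Man}, and Corollary \ref{cor} makes it uniform. The second asserts that in the symmetric case the threshold is $0$, apart from the four values $45,5,8,9$; this is Theorem \ref{sym}. It is also suggested in \cite[Remark 4.1]{SZ} that all thresholds vanish for large $m$. Theorem \ref{large} is the corrected form of that statement.
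\end{remark}

The proofs use a game. Let $v\in\bN$ and $B\subseteq\bN$. A gambler starts with fortune $v$. In each round he stakes an element of $B$ that he has not staked before and that does not exceed his fortune. An opponent decides whether he wins or loses this amount. The game ends when the fortune is $0$, and it may go on forever. We call $(v,B)$ \emph{safe} if the gambler has a strategy that provides a legal stake in every round. We call it \emph{$m$-safe} if this holds when the game ends at every multiple of $m$. Safe positions are $m$-safe.

\begin{theorem}\label{game}
Let $Y=(1-q^v)R_B$. If $(v,B)$ is $m$-safe, then $Y/(1-q^m)\succeq0$. If $(v,B)$ is safe, then
$$Y\succeq0\qquad\text{and}\qquad\Big(1-\sum_{i\in B}q^i\Big)Y\preceq1.$$
\end{theorem}

Always staking the whole fortune, which is bold play in the language of \cite{DS}, corresponds to Euler's identity $(1-q^k)\prod_{h\ge0}(1+q^{2^hk})=1$. This is the argument of \cite{SZ}. The game lets the gambler step around a missing stake.

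In Section \ref{sec2} we prove Theorems \ref{game}, \ref{main} and \ref{large}, postponing the single triple $(1,4,5)$. Section \ref{sec3} treats that triple and proves Theorem \ref{sym}. Section \ref{sec4} contains the proof of Corollary \ref{cor} and says what remains open. Several steps are finite expansions of explicit series, and we give the data needed to repeat them.

\section{The proofs of Theorems \ref{main} and \ref{large}}\label{sec2}
Fix $a,b,m$. Call a positive integer \emph{forbidden} if it is congruent to $a$ or $b$ modulo $m$, and \emph{allowed} otherwise. Let $A$ be the set of allowed integers, and put
$$Q=q^m,\qquad\delta=b-a,\qquad[r]=\frac{1-q^{\delta r}}{1-q^\delta},\qquad F=(1-q^\delta)R_A,$$
$$\Delta_x=\sum_{n\ge0}\big(p_n(a,b,m;x,1)-p_n(b,a,m;x,1)\big)q^n.$$

\subsection{Safe positions}
\begin{proof}[Proof of Theorem \ref{game}]
Fix a strategy. One round of the game corresponds to the identity
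$$(1-q^v)(1+q^i)=(1-q^{v+i})+q^i(1-q^{v-i}).$$
Hence, after $k$ rounds, $Y$ is a sum over plays of terms $q^u(1-q^{v'})R_{B'}$. Here $u$ is the total amount lost, $v'\ge0$ is the current fortune, and $B'$ is the set of unused stakes. A finished play contributes $0$, or in the second version of the game $1-q^m$ times a non-negative series. In an unfinished play, $u+v'$ is at least the amount lost and at least the amount won, so $u+v'\ge k/2$. Letting $k\to\infty$ proves both non-negativity statements.

Suppose that $(v,B)$ is safe. To a finite set $\lambda\subseteq B$ attach the play in which a stake is lost exactly when it lies in $\lambda$. The above shows that $Y$ is the generating function of the sets $\lambda$ whose play never ends. Let $\lambda\ne\varnothing$ be such a set. If it has an element that is never staked, remove it; the play does not change. Otherwise remove the element that is staked last; the gambler then wins that round and all later ones. In both cases the new play never ends. Thus $Y-1\preceq\sum_{i\in B}q^iY$.
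\end{proof}

We write $(v;U)$ for the position $(v,A\setminus U)$. Our strategies use two moves. To \emph{double} is to stake $v$, which leads to $2v$ or $0$. To \emph{split} $v=i+j$ is to stake $i$ and, if it is lost, to stake $j$. This leads to $v+i$, $2j$ or $0$.

\begin{lemma}\label{big}
Let $m\ge7$ and $\tau=\frac12-\frac2m$. Put $c=4$ if $m\ge8$, and $c=8$ if $m=7$. If $\max U\le v/2$ and $\tau v\ge u+c$, where $u=|U\setminus\{v/2\}|$, then $(v;U)$ is safe.
\end{lemma}
\begin{proof}
We show that the gambler can always return to a position satisfying the hypothesis. If $v$ is allowed, he doubles, and $u$ grows by at most $1$.

Let $v$ be forbidden. Put $L=8$ if $m\ge8$ and $L=10$ if $m=7$. Then $\tau L\ge2$, and the open interval $(v,v+L)$ contains at most $(c-2)/2$ forbidden numbers. There are at least $v/2-1$ positive integers $i<v/2$. We discard
\begin{itemize}
\item those with $i$ or $v-i$ forbidden (fewer than $2v/m+1$),
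\item those in $U$ (at most $u$),
\item those for which $v+i$ or $2(v-i)$ is a forbidden number below $v+L$ (at most $c-2$).
\end{itemize}
More than $\tau v-u-c\ge0$ values remain, and the gambler splits with one of them. Each non-zero outcome $(v';U')$ has $v'>v$, $\max U'\le v'/2$ and $u'\le u+2$. If $v'\ge v+L$, the hypothesis holds. Otherwise $v'$ is allowed, and it holds after one doubling, because $2\tau v\ge u+3+c$.
\end{proof}

\begin{lemma}\label{small}
Let $(a,b,m)$ be $(1,3,3)$, $(1,3,5)$, $(1,5,5)$, $(2,5,5)$ or $(3,5,5)$. Suppose that $\max U\le v/2$, that each residue class contains at most $u$ elements of $U$, and that $v\ge2m(u+3)-2$. Then $(v;U)$ is $m$-safe.
\end{lemma}
\begin{proof}
Doubling preserves the hypothesis, so let $v$ be forbidden and $m\nmid v$. Take the least $i\notin U$ with $i\equiv-v\pmod m$, except that for $(1,3,5)$ and $v\equiv3$ we require $i\equiv4$. Then $i$ and $v-i$ are allowed, and $v+i$ is allowed or divisible by $m$. Moreover $i\le m(u+1)-1<v/2$. Split $v=i+(v-i)$, and double $v+i$ if the game has not ended. This uses at most two stakes, and the new fortune is at least $2(v-i)\ge2m(u+5)-2$.
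\end{proof}

A list of splits will denote the following strategy: double at allowed fortunes, use the listed split at forbidden ones, and pass to Lemma \ref{big} or \ref{small} as soon as it applies.

\subsection{Generating functions}
The case $p=0$ of the next lemma is the reduction used in \cite[Lemma 2.2]{SZ}. For $0\le p\le\infty$ define $c_j$ and $C_r$ by
$$\sum_{j\in\bZ}c_jt^j=(-tq^a,-q^b/t;Q)_p,\qquad\sum_{r\in\bZ}C_rt^r=\frac{(-tq^aQ^p,-q^bQ^p/t;Q)_\infty}{(xtq^a,xq^b/t;Q)_\infty},$$
and put
$$\Omega_0=\sum_{j>0}[j]c_j,\qquad\Omega_r=[r]\sum_{|j|\le r}c_j+(1+q^{\delta r})\sum_{j>r}[j]c_j\quad(r\ge1).$$
Thus $\Omega_r=[r]\Pi$ for $r\ge p$, where $\Pi=(-q^a,-q^b;Q)_p$.

\begin{lemma}\label{gf}
We have
\begin{equation}\label{omega}
\Delta_x=F\prod_{i\in A}\frac1{1-xq^i}\sum_{r\ge0}\Omega_rC_r.
\end{equation}
Moreover $(1-Q)(C_0-1)\succeq0$, $(1-Q)C_1\succeq q^aQ^p$, and $(1-Q)C_r\succeq0$ for $r\ge2$. In particular, $F/(1-Q)\succeq0$ implies $\Delta_x\succeq0$ for all $x\ge0$.
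\end{lemma}
\begin{proof}
The substitution $t\mapsto q^\delta/t$ gives $c_{-j}=q^{\delta j}c_j$ and $C_{-r}=q^{\delta r}C_r$. So the pairs with $k$ more parts in class $b$ than in class $a$ have $q^{\delta k}$ times the generating function of those with the opposite excess. Therefore \eqref{omega} holds with $\sum_{j+r>0}[j+r]c_jC_r$ as its last factor. Now collect the terms with indices $\pm j,\pm r$, using
$$[r+j]+q^{\delta j}[r-j]=(1+q^{\delta j})[r]\qquad(0\le j\le r)$$
and the same identity with $r$ and $j$ interchanged. By the $q$-binomial theorem,
$$C_r=\sum_{k\ge0}q^{a(k+r)+bk}h_{k+r}h_k,\qquad h_j=\frac{\prod_{0\le i<j}(x+Q^{p+i})}{(Q;Q)_j},$$
which gives the three inequalities. For the last assertion take $p=0$.
\end{proof}

We also need the classical expansion according to the largest part,
\begin{equation}\label{top}
(1-q^e)(-q^s;q^e)_\infty=1-q^e+q^s+\sum_{k\ge1}q^{2s+(2k-1)e}(-q^s;q^e)_{k-1}.
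\end{equation}
For $s=1$ and $e=2$ it gives
\begin{equation}\label{odd}
(1-q^2)(-q;q^2)_\infty\succeq1-q^2+q^4+q^8,\qquad(1-q^{2r})(-q;q^2)_\infty\succeq1\quad(r\ge2).
\end{equation}

\begin{lemma}\label{inf}
Let $F_\infty=(1-q^\delta)\prod_{i\ne a,b}(1+q^i)$. Then $\Delta_0[n]=F_\infty[n-a]$ for $n<a+m$. If $(a,b)\in\cE$, then $q^aF_\infty$ has exactly one negative coefficient, at the $n$ given in \eqref{five}.
\end{lemma}
\begin{proof}
For $n<a+m$ the only forbidden parts that can occur are $a$ and $b$. By \eqref{top},
$$F_\infty\succeq(1+q+\dots+q^{\delta-1})(1-q+q^{b+1})\prod_{i<b,\ i\ne a}(1+q^i),$$
with equality up to $q^{2b+2}$. For the five pairs, the only negative term on the right is $-q$, $-q^2$, $-q^2$, $-q^4$, $-q^4$, respectively.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Clearly (1) implies (2). The values $n$ in \eqref{five} satisfy $n<a+m$ except for the triple $(3,4,4)$. So (2) implies (3) by Lemma \ref{inf}.

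Assume (3). In Steps 1--4 we show that $F/(1-Q)\succeq0$. By Theorem \ref{game}, it suffices that $(\delta;\varnothing)$ or $(1;\varnothing)$ be $m$-safe, since $1-q^\delta=(1+\dots+q^{\delta-1})(1-q)$.

\smallskip\noindent\emph{Step 1: $a,b,m$ are all even.}
All odd numbers are allowed. If $\delta\ge4$, then $F\succeq0$ by \eqref{odd}. If $\delta=2$, then $2\in A$ because $(a,b)\ne(2,4)$, and we apply \eqref{odd} to $(1-q^2)(1+q^2)=1-q^4$. From now on we exclude these triples.

\smallskip\noindent\emph{Step 2: $m\ge8$ and $1,2,4,8\in A$.}
Doubling from $1$ leads to $(16;\{1,2,4,8\})$. If $16\in A$, Lemma \ref{big} applies after one more doubling. Otherwise $m\ge9$. Split $16=i+(16-i)$ with $i\in\{3,5,6,7\}$ and double once. Lemma \ref{big} then applies, provided that $i,16-i,16+i,32-2i$ are allowed. So we need one of the sets
$$\{3,13,19,26\},\quad\{5,11,21,22\},\quad\{6,10,22,20\},\quad\{7,9,23,18\}$$
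to lie in $A$. The class of $16$ meets none of them unless $m\in\{9,10,11,13\}$. Reducing modulo $m\le23$, one finds that the sets it does not meet have no common residue, apart from $4$ modulo $9$ and $9$ modulo $13$. The first is excluded because $4\in A$. The second is the triple $(3,9,13)$, where $\delta=6$ and Lemma \ref{big} applies after the doublings $6,12,24$.

\smallskip\noindent\emph{Step 3: the remaining triples, by doubling.}
Let $m\ge8$ and let $a$ or $b$ lie in $\{1,2,4,8\}$. Double repeatedly from $\delta$. Lemma \ref{big} applies at every fortune $2^h\delta>16$, and also at $16$ if $h\le1$. So we need only consider a forbidden $2^h\delta\le16$. If it equals $a$ or $b$, then $(a,b)$ is one of
$$(4,6),\ (4,8),\ (6,8),\ (7,8),\ (8,9),\ (8,10),\ (8,12),\ (8,16).$$
Otherwise it equals $a+m$ or $b+m$. For $(1,5,11)$, $(1,5,15)$, $(1,8,13)$ and $(2,9,12)$, Lemma \ref{big} applies at that fortune. The other triples of this kind are the nine individual triples with $m\ge8$ in Table \ref{t1}.

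For $m\le7$, doubling from $1$ or from $\delta$ continues forever or reaches a multiple of $m$, except for the triples with $m\le7$ in Table \ref{t1} and for $(1,4,5)$.

\begin{table}[ht]
\small
\begin{tabular}{l|l|l}
$(a,b,m)$&start&splits\\\hline
$(7,8,m),(8,9,m)$&$(\delta;\varnothing)$&$8=3+5,\ 20=6+14,\ 22=6+16$\\
$(6,8,m),(8,12,m),(8,16,m)$, $m$ odd&&$8=3+5$\\
$(8,10,m)$, $m$ odd&&$8=1+7$\\
$(4,8,m)$, $m$ odd&&$4=1+3$\\
$(1,3,13),(1,3,15)$&&$16=5+11$\\
$(1,4,8),(1,4,11)$&&$12=2+10,\ 20=7+13$\\
$(2,5,10),(1,7,11)$&&$12=4+8$\\
$(4,7,8)$&&$12=1+11$\\
$(1,6,9)$&&$10=2+8$\\
$(2,7,8)$&&$10=4+6$\\
$(1,6,7)$&&$20=4+16,\ 48=11+37$\\
$(2,5,7)$&&$12=1+11,\ 26=8+18,\ 44=8+36$\\
$(2,6,7)$&&$16=5+11,\ 44=12+32$\\
$(1,5,5)$&&$16=9+7,\ 56=19+37$\\
$(2,5,5)$&&$12=1+11,\ 22=8+14,\ 52=8+44$\\
$(3,5,5)$&&$8=1+7,\ 18=7+11,\ 28=12+16$\\\hline
$(4,6,m)$, $m\ge9$ odd&$(7,9;\{1,2,3,5\})$&$28=8+20$\\
$(4,6,7)$&$(7,9;\{1,2,3,5\})$&$18=10+8,\ 32=17+15,\ 60=24+36$\\
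$(1,5,7)$&$(9,10;\{2,3,4,6\})$&$36=13+23,\ 40=9+31$\\\hline
$(1,3,7)$&$(9,15,16;\{2,4\})$&$15=6+9,\ 36=13+23$\\
$(1,3,5)$&$(22,29;\{2,4,7,9\})$&none\\
$(1,3,3)$&$(17;\{2,5\})$&none
\end{tabular}
\medskip
\caption{Some $m$-safe positions. Every row of the first block starts at $(\delta;\varnothing)$. In the other blocks, each listed fortune is a starting position.}\label{t1}
\end{table}

\smallskip\noindent\emph{Step 4: Table \ref{t1}.}
Each row is checked by following its plays until they end or Lemma \ref{big} or \ref{small} applies. For example, for $(7,8,m)$ the fortunes are $1,2,4,8$, and then $11,22$ or $10,20$. If $22$ or $20$ is allowed, Lemma \ref{big} applies at $44$ or $40$. If $22$ is forbidden, then $m\in\{14,15\}$ and the split leads to $28$ or $32$. If $20$ is forbidden, then $m\in\{12,13\}$ and the split leads to $26$ or $28$. These outcomes are allowed, and Lemma \ref{big} applies after one doubling at the latest.

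This settles the first block. The second block is settled by the identities
\begin{align*}
(1-q^2)R_{\{1,2,3,5\}}&=(1+q^6)(1-q^7)+(q+q^3)(1-q^9),\\
(1-q^4)R_{\{2,3,4,6\}}&=q^6(1-q^7)+(q^2+q^3)(1-q^{14})+q^5(1-q^9)+(1+q^9)(1-q^{10}).
\end{align*}

\smallskip\noindent\emph{Step 5: the triples $(1,3,m)$ with $m=3,5,7$.}
We use Lemma \ref{gf} with $p=2$ for $m=5,7$, and with $p=3$ for $m=3$. Write $\langle e,f^k,\dots\rangle=q^e+kq^f+\cdots$. For $m=5,7$ we have
$$\Omega_0=q\langle0,m,m+1,m+3,m+4,2m+4\rangle,\qquad\Omega_1=\Pi+2q^{m+4}.$$
For $m=3$ we have
\begin{gather*}
\Omega_0=\langle1,4,5,7^2,8^2,10,11^3,12,13,14^4,15,16,17^3,18,20^2,21^2,23,24,27\rangle,\\
\Omega_1=\Pi+2\langle7,10,13,14,16,17,20,23\rangle,\qquad\Omega_2=(1+q^2)\Pi+2q^{16},
\end{gather*}
and we also put $\Omega^*=(1-Q)\Omega_0+q^{10}\Omega_1$. Let $U$ be as in the last block of Table \ref{t1}. For each $\Omega$ in Table \ref{t2},
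\begin{equation}\label{cert}
(1-q^2)R_U\,\Omega=\sum_v\alpha_v\,(1-q^v)+(1-Q)\beta
\end{equation}
with a polynomial $\beta\succeq0$. To check this, subtract the sum from the left side and form the partial sums of the coefficients in each residue class modulo $m$.

\begin{table}[ht]
\small
\begin{tabular}{c|c|l}
$m$&$\Omega$&non-zero $\alpha_v$\\\hline
$7$&$\Pi$&$\alpha_{16}=R_{\{1,3,10\}}$\\
&$\Omega_0$&$\alpha_9=\langle8,11\rangle,\ \alpha_{15}=\langle1,12\rangle$\\
&$\Omega_1$&$\alpha_9=\langle10,11\rangle,\ \alpha_{15}=\langle4,11\rangle,\ \alpha_{16}=\langle0,1,3,11,13,14\rangle$\\\hline
$5$&$\Pi$&$\alpha_{22}=R_{\{1,3,7,9\}}$\\
&$\Omega_0$&$\alpha_{22}=\langle6,7\rangle,\ \alpha_{29}=\langle1,10\rangle$\\
&$\Omega_1$&$\alpha_{22}=\langle0,10^2\rangle$\\\hline
$3$&$\Pi$&$\alpha_{17}=R_{\{1,3,6,9\}}$\\
&$\Omega_0$&$\alpha_{17}=\langle1,4,7^2,10,13^2,16,19\rangle$\\
&$\Omega_1$&$\alpha_{17}=\langle0,1,3,4,6^2,7^4,9^2,10^5,12^4,13^4,15^4,16,18,21\rangle$\\
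&$\Omega_2$&$\alpha_{17}=\langle9^{10}\rangle$\\
&$\Omega^*$&$\alpha_{17}=\langle1,7,8,11,13^2,14^2,16,17^3,19^3,20^3,22^3,23^3,25^3,26^3,28,31\rangle$
\end{tabular}
\medskip
\caption{The polynomials in \eqref{cert}.}\label{t2}
\end{table}

All positions $(v;U)$ that occur here are $m$-safe by Table \ref{t1}. Let $m=5$ or $7$. The strategies never stake a multiple of $m$, since a split of a forbidden number into two allowed ones cannot contain one. So the factor $(-Q;Q)_\infty=1/(Q;Q^2)_\infty$ of $R_A$ is unused, and it supplies the factor $1/(1-Q)$ needed in Theorem \ref{game}. Hence $F\Omega_r\succeq0$ for all $r$, and $\Delta_x\succeq0$ by \eqref{omega}.

For $m=3$ we obtain $F\Omega/(1-Q)\succeq0$ for each $\Omega$ in Table \ref{t2}. This suffices, by Lemma \ref{gf} and
$$(1-Q)\sum_{r\ge0}\Omega_rC_r=\Omega^*+\Omega_0(1-Q)(C_0-1)+\Omega_1\big((1-Q)C_1-q^{10}\big)+\sum_{r\ge2}\Omega_r(1-Q)C_r.$$
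The remaining triple $(1,4,5)$ is treated in Proposition \ref{p145}.\qed

\subsection{Proof of Theorem \ref{large}}
By Theorem \ref{main} we may fix $(a,b)\in\cE$. By Lemma \ref{inf}, it suffices to find an $n_0$, independent of $m$, such that $\Delta_0[n]\ge0$ for $n\ge n_0$ and all large $m$.

Use Lemma \ref{gf} with $x=0$ and $p=1$, and put
$$\Xi=(-q^aQ,-q^bQ;Q)_\infty=C_0+\sum_{r\ge1}(1+q^{\delta r})C_r.$$
Eliminating $C_0$ from \eqref{omega} gives
\begin{equation}\label{elim}
\Delta_0=q^aF\,\Xi+F\sum_{r\ge1}\Psi_rC_r,\qquad\Psi_r=(1+q^{a+b})[r]+2q^b[r-1].
\end{equation}
Let $U_0$ consist of the numbers $k\in\{1,2,4\}$ with $k\ge\delta$, with $k$ replaced by $3k$ if $k\in\{a,b\}$. Then
$$(1-q^\delta)R_{U_0}=(1-q^8)\gamma,\qquad\gamma=\prod_{k\in\{a,b\}\cap\{1,2,4\}}(1-q^k+q^{2k}).$$
In each case $\gamma$ is a palindromic polynomial in $q^\delta$ of degree at most $8$, and the partial sums of its coefficients are non-negative. Hence $\Psi_r\gamma\succeq0$ for $r\ge10$.

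Let $V=\{7\cdot2^j,\,9\cdot2^j:0\le j<h\}$ and $\Gamma=\gamma R_V$, so that $\Gamma(1)=4^h$. The absolute values of the coefficients of $(1-q^7)R_V$ sum to at most $2^{h+1}$, and likewise for $(1-q^9)R_V$. Since $1-q$ is a polynomial combination of $1-q^7$ and $1-q^9$, the corresponding sum for $(1-q)R_V$ is $O(2^h)$. Now $\Psi_r\gamma$ is congruent to $4r-2>0$ modulo $1-q$. So there is a polynomial $\Theta\succeq0$ with $\Theta(1)=O(2^h)$ such that $\Psi_r\Gamma\succeq-\Theta_r$ for polynomials $\Theta_r\succeq0$ with sum $\Theta$. Fix $h$ such that $\Theta(1)<\Gamma(1)$, and put $U=U_0\cup V$.

For large $m$ we have $U\subset A$. Also $(8;U)$ is safe, because the gambler can double until Lemma \ref{big} applies. Thus $F=\Gamma Y$ with $Y=(1-q^8)R_{A\setminus U}\succeq0$. Since $0\preceq C_r\preceq\Xi$, equation \eqref{elim} yields
$$\Delta_0\succeq(q^a\Gamma-\Theta)W,\qquad W=Y\Xi=(1-q^8)\prod_{i\notin U\cup\{a,b\}}(1+q^i).$$
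The right side does not depend on $m$. By Euler's identity, $W$ is a non-negative polynomial times $\prod_{k\in T}(1-q^k)^{-1}$, where $T$ contains all large odd numbers. Bateman and Erd\H os \cite{BE} proved that, if $\gcd T=1$, the coefficients of such a product are eventually positive and the ratio of consecutive ones tends to $1$. The same therefore holds for $W$. Hence the $n$th coefficient of $(q^a\Gamma-\Theta)W$ is asymptotic to $(\Gamma(1)-\Theta(1))W[n]>0$.\qed

\section{Distinct partitions with bias of symmetric residue classes}\label{sec3}
In this section $b=m-a$. By Theorem \ref{main}, we have to consider only the triples $(1,4,5)$, $(2,3,5)$, $(2,4,6)$, $(3,4,7)$ and $(4,5,9)$.

\subsection{Generating functions}
Put $u_j=m\binom j2+aj$. For $p=\infty$, Jacobi's triple product identity gives $c_j=q^{u_j}/(Q;Q)_\infty$. As in \cite[Section 4]{SZ}, it follows that
\begin{equation}\label{psi}
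\Delta_0=\frac{R_A\,\psi}{(Q;Q)_\infty},\qquad\psi=\sum_{j\ge1}q^{u_j}(1-q^{\delta j})=\sum_{j\in\bZ}\operatorname{sgn}(j)q^{u_j}.
\end{equation}
Let $P=(-Q;Q)_\infty/(Q;Q)_\infty$. Gauss's identity $1/P=\sum_{k\in\bZ}(-1)^kQ^{k^2}$ and $(1-Q)P\succeq0$ give
\begin{equation}\label{gauss}
1-(1-2Q)P=2P\sum_{k\ge1}\big(Q^{(2k)^2}-Q^{(2k+1)^2}\big)\succeq0.
\end{equation}

\begin{lemma}\label{debt}
Let $m\ge7$ be odd, and let $U\subset A$ be a finite set containing no multiple of $m$. Suppose that $(v,A\setminus(U\cup m\bN))$ is safe, and put
$$Y=(1-q^v)R_{A\setminus(U\cup m\bN)}(1-Q)P,\qquad\kappa=\sum_{i\in A\setminus U}q^i.$$
Then $Y\succeq1$, and $GY\succeq(G+N-\kappa N)Y-N$ for all series $G$ and $N\succeq0$.
\end{lemma}
\begin{proof}
By \eqref{gauss}, $Y_1=(1-Q)P$ satisfies $Y_1-1\preceq\frac Q{1-Q}Y_1$. Theorem \ref{game} gives the corresponding bound for $Y_2=Y/Y_1$. Hence
$$Y-1=(Y_1-1)Y_2+(Y_2-1)\preceq\kappa Y.$$
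Multiplying $(1-\kappa)Y\preceq1$ by $N$ gives the assertion.
\end{proof}

For odd $m$, doubling and splitting never lead from a fortune not divisible by $m$ to a positive multiple of $m$. Indeed, if $v$ is forbidden and $m\mid v+i$, then $i$ is forbidden. So our strategies stake no multiple of $m$, as Lemma \ref{debt} requires.

\subsection{The modulus 5}
Let $m=5$. Put $e=3$ if $\delta=1$, and $e=1$ if $\delta=3$. Applying the triple product identity to the allowed classes, we get
$$\frac{R_A}{(Q;Q)_\infty}=\frac{\theta Z}{(1-Q)^3},\qquad\theta=\sum_{s\in\bZ}q^{(5s^2-es)/2},\qquad Z=\prod_{j\ge2}(1-Q^j)^{-z_j},$$
where $z_j=3$ for odd $j$ and $z_j=2$ for even $j$. For a series $\omega$ let $X_\omega=\omega\theta/(1-Q)^3$. Then $\Delta_0=X_\psi Z$.

\begin{lemma}\label{theta}
For $(a,b)=(2,3)$, the only negative coefficients of $X_\psi$ are $X_\psi[4]=X_\psi[9]=-1$. For $(a,b)=(1,4)$, we have $X_\omega\succeq0$ when $\omega$ is
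$$\psi,\qquad1-q^3+(1+q^3)\psi,\qquad1-q^9,\qquad\text{or}\qquad1-q^{12}.$$
\end{lemma}
\begin{proof}
Since $8\binom{t+2}2=(2t+3)^2-1$, we have
$$8X_{q^u}[n]=\sum_{|y|<\rho}\big((\rho^2-y^2)^2-1\big),\qquad\rho^2=\tfrac25(n-u)+3+\tfrac{e^2}{100},$$
where $y=s-e/10$ runs through a coset of $5\bZ$. The sum is empty if $\rho^2\le0$. The Fourier transform of $(\rho^2-y^2)_+^2$ equals $\frac{16}{15}\rho^5$ at $0$, and at $\xi>0$ it equals
$$16\xi^{-5}\big((3-\xi^2\rho^2)\sin\xi\rho-3\xi\rho\cos\xi\rho\big).$$
This is at most $16\xi^{-5}(\xi^2\rho^2+3)$ in absolute value. Poisson summation over $\xi\in\frac{2\pi}5\bZ$ gives
\begin{equation}\label{row}
\big|8X_{q^u}[n]-\tfrac{16}{75}\rho^5\big|\le3.88\rho^2+6.36+\big(\tfrac25\rho+1\big)\le4\rho^2+8.
\end{equation}
For $u=u_j$ we have $\rho^2=\varrho^2-(j-\delta/10)^2$, where $\varrho^2=(4n+31)/10$. The errors in \eqref{row} for $j\ne0$ therefore add up to at most $\frac{16}3\varrho^3+16\varrho$.

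Let $\phi(w)=5w(\varrho^2-w^2)^{3/2}$ on $[0,\varrho]$, and $\phi=0$ elsewhere. The main terms add up to
$$\frac{16}{75}\int_{-\delta/10}^{\delta/10}\sum_{j\ge1}\phi(j+t)\,dt.$$
We have $\int\phi=\varrho^5$, and $\phi'$ has total variation $20\varrho^3$. By the Euler--Maclaurin formula, $\sum_{j\in\bZ}\phi(j+t)\ge\varrho^5-\frac{20}{12}\varrho^3$. The term $j=0$ is at most $\frac32\varrho^3$. Hence
\begin{equation}\label{total}
8X_\psi[n]\ge\tfrac{16\delta}{375}(\varrho^5-4\varrho^3)-\tfrac{16}3\varrho^3-16\varrho.
\end{equation}
For $\delta=1$ this is positive when $n\ge330$.

Let $\delta=3$. The right side of \eqref{total} exceeds $8\varrho^2+16$ when $n\ge135$, while $8X_{1-q^3}[n]\ge-8\varrho^2-16$ by \eqref{row}. This settles the first two series for $n\ge140$. For $v\in\{9,12\}$, let $\rho$ be the radius belonging to $u=v$. Then \eqref{row} gives
$$8X_{1-q^v}[n]\ge\tfrac{16v}{75}\rho^3-8\rho^2-55,$$
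which is positive for $n\ge140$, since then $\rho^2\ge54$.

The ranges $n<330$ for $\delta=1$ and $n<140$ for $\delta=3$ are checked by direct expansion. In these ranges $\theta$ and $\psi$ have at most $23$ terms each.
\end{proof}

\begin{proposition}\label{p145}
For $(a,b,m)=(1,4,5)$ we have $\Delta_x\succeq0$ for all $x\ge0$.
\end{proposition}
\begin{proof}
Use Lemma \ref{gf} with $p=\infty$. Then $F\Omega_r=X_{\omega_r}Z$, where $\omega_0=\psi$ and
$$\omega_r=(1-q^{3r})\sum_{|j|\le r}q^{u_j}+(1+q^{3r})\sum_{j>r}q^{u_j}(1-q^{3j})\qquad(r\ge1).$$
We have $\omega_1=1-q^3+(1+q^3)\psi$. For $r=2$ the first summand equals
$$(1-q^{10})+q(1-q^5)+q^4(1-q^{15}).$$
So for $r\ge2$ the series $\omega_r$ is a sum of terms $q^u(1-q^v)$ with $v\in\{5,9,12\}$. Clearly $X_{1-q^5}\succeq0$, and Lemma \ref{theta} gives $F\Omega_r\succeq0$ for all $r$.
\end{proof}

\subsection{Proof of Theorem \ref{sym}}
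For $(2,4,6)$, $(3,4,7)$ and $(4,5,9)$, Lemma \ref{inf} shows that the stated coefficient is negative. We have to show that there is no other.

\smallskip\noindent\emph{The triple $(2,4,6)$.}
Here $\Delta_0=P\,(-q;q^2)_\infty\psi$, where $\psi=q^2(1-q^2)+q^{10}(1-q^4)+\cdots$. By \eqref{odd}, $(-q;q^2)_\infty\psi\succeq-q^4+2q^{10}$. Thus $\Delta_0\succeq-q^4(1-2Q)P\succeq-q^4$ by \eqref{gauss}.

\smallskip
In the next two cases $\delta=1$, and we put $\sigma=\sum_{j\ge1}q^{u_j-a}[j]$. Its coefficients are $0$ or $1$.

\smallskip\noindent\emph{The triple $(4,5,9)$.}
Let $U=\{1,2,3,6,7,8,10,11,12,16\}$. The position $(32;U)$ is safe by the split $32=15+17$; Lemma \ref{big} applies at $94$ and $68$. With $Y$ as in Lemma \ref{debt}, equation \eqref{psi} becomes
$$\Delta_0=q^4\sigma gY,\qquad g=\frac{(1-q^4+q^8)R_{\{3,6,7,10,11\}}}{1-q^9}.$$
The coefficients of $g$ are as follows, where the bar marks the period:
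\begin{gather*}
1,0,0,1,-1,0,1,0,1,\ 2,1,1,1,0,0,1,2,2,\ 4,3,1,3,0,0,3,2,4,\\
6,4,3,3,0,1,3,3,5,\ 7,\ \overline{5,3,4,0,0,4,3,5,8}.
\end{gather*}
Hence the $n$th coefficient of $(1+q^{13}+q^{14})g$ is at least $1$ for $n\ge13$, and at least $2$ for $n\ge16$. The other terms of $\sigma$ start at $q^{35}$. Since $g\succeq-q^4$, together they lower each coefficient by at most $1$, and only for $n\ge39$. So $\sigma g+q^4\succeq q^{13}/(1-q)\succeq q^4\kappa$. Lemma \ref{debt} with $N=q^4$ gives $\Delta_0\succeq-q^8$.

\smallskip\noindent\emph{The triple $(3,4,7)$.}
Let $U=\{1,2,5,6,8,12,13,16\}$. The position $(32;U)$ is safe by the splits $32=9+23$ and $46=19+27$; Lemma \ref{big} applies at $82$, $130$ and $108$. Now
$$\Delta_0=q^3(1+q^{13})\sigma gY,\qquad g=\frac{(1-q^4+q^8)(1+q^5)(1+q^6)}{1-q^7},$$
and the coefficients of $g$ are
$$1,0,0,0,-1,1,1,1,1,-1,-1,0,1,\ \overline{2,2,0,-1,-1,0,2}.$$
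It follows that $[j]g\succeq0$ for $j\ge5$. Thus $\sigma g\succeq g_0$, where
$$g_0=(1+q^{10}[2]+q^{27}[3]+q^{51}[4])g.$$
The coefficients of $g_0$ for $0\le n\le33$ are
$$1,0,0,0,-1,1,1,1,1,-1,0,1,1,2,1,0,1,1,2,2,0,1,1,2,3,2,1,1,2,3,3,2,2,2.$$
All later ones are at least $1$; they have period $7$ from $n=67$ on. Take $N=q^4+q^9$. Then
$$(1+q^{13})g_0+N-\kappa N\succeq1.$$
For $n\le33$ this is read off from the list, and for $n\ge34$ the first summand has coefficients at least $2$. Lemma \ref{debt} gives $\Delta_0\succeq q^3(Y-N)$. Since $Y[9]\ge1$, we get $\Delta_0\succeq-q^7$.

\smallskip\noindent\emph{The triple $(2,3,5)$.}
By Lemma \ref{theta}, $\Delta_0[n]\ge0$ unless $n\equiv4\pmod5$. Put $D_k=\Delta_0[5k+4]$, $x_k=X_\psi[5k+4]$ and $Z_k=Z[5k]$. Expansion gives the following values of $D_0,\dots,D_{18}$:
$$-1,-1,-2,-3,-5,-7,-10,-10,-8,\,1,25,77,176,360,679,1220,2113,3555,5834.$$
The negative ones sum to $-47$. We show by induction that $D_k\ge100$ for $k\ge19$.

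Let $s_i=\sum_{j\mid i,\,j\ge2}jz_j$. Then $2i\le s_i\le k^2$ for $2\le i\le k$. Differentiating $\sum D_kQ^k=Z\sum x_kQ^k$ and using the logarithmic derivative of $Z$, we obtain
$$(k-1)D_k=\sum_{i\ge2}s_iD_{k-i}+\sum_{i\ge0}(i-1)x_iZ_{k-i}.$$
The last sum is non-negative, because $x_0=x_1=-1$ and $x_i\ge0$ for $i\ge2$. Now use $D_i\ge100$ for $12\le i<k$, and $D_{15},D_{16},D_{17}\ge1100$. This gives
$$(k-1)D_k\ge-47k^2+100\big((k-12)(k-11)-2\big)+6000(k-16)=53k^2+3700k-83000,$$
which is at least $100(k-1)$ for $k\ge19$.\qed

\section{Remarks on the exceptional pairs}\label{sec4}
\begin{proof}[Proof of Corollary \ref{cor}]
By Theorems \ref{main} and \ref{large}, only finitely many triples remain, all with $(a,b)\in\cE$. The case $m=2$ is in \cite{BBDMS}. For fixed $m\ge3$, the case $c_0=0$ of \cite[Theorem~1.1]{Man} (see also \cite{BMRS}) gives
$$d_n(a,b;m)-d_n(b,a;m)=K_m\frac{e^{\pi\sqrt{n/3}}}n\big(b-a+mE_n+o(1)\big)$$
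with $K_m>0$. Here $E_n$ is the average of $\overline{\ell_b-\ell_a}-\overline{\ell_a-\ell_b}$ over all $\ell\in(\bZ/m\bZ)^m$ with $\sum_jj\ell_j\equiv n\pmod m$, and the bar denotes the least non-negative residue.

For $m\ge5$ the term $E_n$ is absent, by \cite[Theorem 1.2]{Man}. It also vanishes if some $j\notin\{a,b\}$ with $1\le j\le m$ is coprime to $m$, since $(\ell_a,\ell_b)$ is then equidistributed. This covers $(2,3,3)$, $(1,2,4)$, $(2,3,4)$ and $(2,4,4)$, which are the only other triples to be considered.
\end{proof}

Thus, outside the triple $(1,2,3)$, the inequality for distinct partitions fails on the five families \eqref{five}, with $(3,4,4)$ omitted, and on only finitely many further quadruples $(a,b,m,n)$. Further quadruples do occur. Examples are those for $(2,3,5)$ in Theorem \ref{sym}, and $d_7(1,2;5)=1<2=d_7(2,1;5)$. We have not computed a value of $m_0$, and we have not listed these quadruples for the non-symmetric triples with $(a,b)\in\cE$ and $m<m_0$.

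\end{document}
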